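# A short proof of the limit laws for change-plane regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Cho, Song, Banerjee, Laber and Kosorok found the joint limit law of the least squares estimators in change-plane regression, with the set of optimal planes summarized by its mean-midpoint or its mode-midpoint. We give a short, elementary proof of both limit theorems under their conditions. One projection inequality yields consistency and the $n$-rate. One integral formula yields the Poisson limit, the Gaussian limit and their independence. A deterministic lemma on hyperplane arrangements does the rest, including the existence and boundedness of the limiting set of minimizers.

*MSC:* 62F12, 62J05. *Keywords:* change-plane, compound Poisson process, least squares, non-unique minimizers.

## 1. Introduction

In a change-plane model, an unknown hyperplane in covariate space separates two regression regimes. Such models are used, for instance, to find the patients who benefit from a treatment (Fan, Song and Lu, 2017). Two features complicate their theory: the least squares criterion is discontinuous in the plane, and it is minimized on a whole cell of planes, even in the limit.

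For a scalar threshold, Chan (1993) obtained the $n$-rate and a compound Poisson limit. The minimizers then form an interval, whose endpoints are handled by the argmin theorems of Lan, Banerjee and Michailidis (2009) and Seijo and Sen (2011). Yu and Fan (2021) treated a multivariate boundary, using the centroid of the minimizing set. They fix the coefficient of one covariate and assume that this covariate has a density given the others. Yan and Chen (2024) extended their result to four regimes and dependent data. They use point processes and epi-convergence, with a compact parameter space and eighth moments near the boundary.

Our subject is the main result of Kang et al. (2022), their Theorems 5.2 and 5.3. It allows unbounded regression parameters, partly discrete covariates and errors with only two moments. Its proof contains three separate empirical process arguments: one for consistency, one for the rate, and one for compactness of the limiting argmin. It then constructs estimators restricted to compact sets, proves their convergence and removes the restriction.

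We prove the same theorems without entropy bounds, a general rate or argmin theorem, or restricted estimators. There are three main savings.

1. We list the observations by their distance from the true plane. A projection inequality for the first $m$ of them gives consistency when $m=n$, and the rate when $m$ is chosen to match the estimation error. In both cases the signal comes from $p$ small balls centered on the true plane.
2. We use central projection as the local chart. The level sets are then exactly polyhedra, and both midpoints have exact formulas.
3. We prove no tail bound for the limit process. Its minimizing cell inherits existence and boundedness from the sample cells.

Several ingredients are borrowed. The separation of the slopes from the threshold follows Chan (1993). That one linear function cannot fit across a jump is the idea behind the consistency proof of Bai and Perron (1998). Union bounds over subspaces are standard in segmented regression (Acharya et al., 2016), as is truncation of the errors in least squares theory (van de Geer and Wegkamp, 1996). Our chart is a rotated form of the normalization of Yu and Fan (2021). The almost sure representation of the observations near the boundary, and the argument excluding ties, come from Kang et al. A subsequence argument like that of Section 5.3 is used for linear programs by Drees, Neumeyer and Selk (2014).

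Beyond textbook probability, we use only Hoeffding's inequality and Cover's count of linear dichotomies, both stated in Appendix A.

Sections 2 and 3 give the model and the estimators. Section 4 proves consistency and the rates, and Section 5 proves the limit theorems. Section 6 comments on their scope. Three short lemmas are proved in the appendices.

## 2. Data and model

We observe $n$ i.i.d. copies of $(Y,Z,X)\in\mathbb R\times\mathbb R^d\times\mathbb R^p$, where
$$
Y=\mu_{\theta_0}(X,Z)+\epsilon,\qquad \mu_\theta(x,z)=\beta'z\,1\{\omega'x\le\gamma\}+\delta'z\,1\{\omega'x>\gamma\}. \tag{1}
$$
Here $\theta=(\zeta,\phi)$, with $\zeta=(\beta,\delta)\in\mathbb R^{2d}$ and $\phi=(\omega,\gamma)\in S^{p-1}\times\mathbb R$. The error $\epsilon$ is atomless and independent of $(X,Z)$, with mean zero and variance $\sigma^2\in(0,\infty)$.

Let the columns of $\bar\omega_0$ be an orthonormal basis of $\omega_0^\perp$. Write
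$$
U=\omega_0'X-\gamma_0,\qquad \bar X=\bar\omega_0'X,\qquad \Delta=\beta_0-\delta_0,\qquad \mu_0=\mu_{\theta_0}.
$$
Conditions C1–C5 below are in force throughout.

- **C1.** $\|X\|\le k_1$ almost surely.
- **C2.** $U$ is atomless and has a continuous density $f$ near zero, with $f_0=f(0)>0$.
- **C3.** The law of $(X,Z)$ given $U=u$ converges weakly to a law $G$ as $u\to0$. Under $G$, the covariance of $\bar X$ is nonsingular.
- **C4.** $\|Z\|\le k_2$ almost surely, and all eigenvalues of $E(ZZ'\mid U\le0)$ and $E(ZZ'\mid U>0)$ are at least $c_2>0$.
- **C5.** $G\{\Delta'Z=0\}=0$.

The mode-midpoint needs one more condition.

- **C3′.** Under $G$, $\bar X$ is continuous: no affine hyperplane of $\mathbb R^{p-1}$ has positive probability.

Kang et al. also assume that $X$ has nonsingular covariance and that every $\phi\ne\phi_0$ misclassifies with positive probability. We use neither assumption. Condition C3′ serves only to make the limiting mode unique, so our proof covers any reading of "continuous" under which that mode is well defined.

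By C2, C3 and boundedness of the covariates, every continuous $h$ satisfies
$$
s^{-1}E\big[h(X,Z)\,1\{0<\pm U\le s\}\big]\to f_0\int h\,dG\qquad(s\downarrow0). \tag{2}
$$

We write $\mathbb P_n$ for the empirical measure and set $\operatorname{sgn}0=-1$. "With high probability" means with probability tending to one. When $p=1$, the space $\mathbb R^{p-1}$ is a single point of unit mass.

## 3. Estimation

A plane $\phi$ gives observation $i$ the label $\operatorname{sgn}(\omega'X_i-\gamma)$. Fix $c_3\in(0,c_2)$. Let $K_{2n}$ be the set of $\phi$ for which both groups are nonempty and both within-group averages of $Z_iZ_i'$ have all eigenvalues at least $c_3$. Let $\tilde\theta_n=(\tilde\zeta_n,\tilde\phi_n)$ be a measurable minimizer of
$$
M_n(\theta)=\mathbb P_n(Y-\mu_\theta)^2
$$
over $\mathbb R^{2d}\times K_{2n}$. The definition when $K_{2n}$ is empty is immaterial, because
$$
\text{with high probability, }K_{2n}\text{ contains a fixed neighborhood of }\phi_0. \tag{3}
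$$
Indeed, given $s>0$, every $\phi$ close enough to $\phi_0$ satisfies
$$
\{U\le-s\}\subset\{\omega'X\le\gamma\}\subset\{U\le s\}. \tag{4}
$$
The average for the first group then dominates $\mathbb P_n[ZZ'1\{U\le-s\}]/\mathbb P_n\{U\le s\}$. For small $s$, the limit of this matrix has eigenvalues above $c_3$. The second group is treated in the same way.

Exchanging the two groups together with $\beta$ and $\delta$ does not change the fit. For this reason Kang et al. identify $\theta_0$ with $(\delta_0,\beta_0,-\phi_0)$. We express the identification by choosing, of the two equivalent labelings, one that agrees with the true labels on at least half of the sample.

Let $V_i$ be the labels given by $\tilde\phi_n$. The *level set* $\Phi_n$ consists of all planes that give these labels. Put
$$
C_L^n(\omega)=\max_{V_i=-1}\omega'X_i,\qquad C_U^n(\omega)=\min_{V_i=1}\omega'X_i,\qquad C_R^n=C_U^n-C_L^n.
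$$
With $\nu$ the uniform measure on $S^{p-1}$, the directions of the *mean-midpoint* and the *mode-midpoint* are
$$
\hat\omega_n=\frac{\int\omega\,C_R^n(\omega)_+\,d\nu}{\big\|\int\omega\,C_R^n(\omega)_+\,d\nu\big\|},\qquad \check\omega_n=\arg\max_{\omega\in S^{p-1}}C_R^n(\omega). \tag{5}
$$
The intercepts $\hat\gamma_n$ and $\check\gamma_n$ are the values of $(C_L^n+C_U^n)/2$ at these directions. Both estimators use $\tilde\zeta_n$ for the regression coefficients.

These definitions make sense because $C_R^n$ is concave, positively homogeneous and positive at $\tilde\omega_n$. By Jensen's inequality it is positive at the integral in (5), which is therefore nonzero. If it had two maximizers, it would be larger still at their normalized sum.

From now on, **the observations are numbered so that $|U_1|<\dots<|U_n|$.** The order depends only on the covariates, so the $\epsilon_i$ remain i.i.d. and independent of all covariates.

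## 4. Consistency and rates of convergence

**Theorem 4.1** (consistency). *In probability, $\sup_{\phi\in\Phi_n}\|\phi-\phi_0\|\to0$ and $\tilde\zeta_n\to\zeta_0$.*

We state the rate in local coordinates. For $g=(a,b)\in\mathbb R^{p-1}\times\mathbb R$, let
$$
\phi_n(g)=\frac{(\omega_0+\bar\omega_0a/n,\ \gamma_0+b/n)}{\rho_n(a)},\qquad \rho_n(a)=\sqrt{1+\|a\|^2/n^2}. \tag{6}
$$
This is a homeomorphism of $\mathbb R^p$ onto $\{\phi:\omega'\omega_0>0\}$, and
$$
n\{\phi_n(g)-\phi_0\}\to(\bar\omega_0a,\ b)\quad\text{uniformly on bounded sets.} \tag{7}
$$
The plane $\phi_n(g)$ mislabels exactly the observations in
$$
S_n(g)=\{i\le n:\operatorname{sgn}(nU_i+a'\bar X_i-b)\ne\operatorname{sgn}U_i\}.
$$
Let $g_n=\phi_n^{-1}(\tilde\phi_n)$, or $g_n=0$ if this is undefined, and put
$$
\Gamma_n=\{g:S_n(g)=S_n(g_n)\},\qquad T_n=\sup_{g\in\Gamma_n}\|g\|.
$$
Theorem 4.1 implies that $\Phi_n=\phi_n(\Gamma_n)$ with high probability and that $T_n=o_P(n)$. Finally, let $J_-=E[ZZ'1\{U\le0\}]$, $J_+=E[ZZ'1\{U>0\}]$ and
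$$
R=\big(J_-^{-1}Z\epsilon\,1\{U\le0\},\ J_+^{-1}Z\epsilon\,1\{U>0\}\big).
$$

**Theorem 4.2** (rates of convergence). *We have $T_n=O_P(1)$ and*
$$
\sqrt n(\tilde\zeta_n-\zeta_0)=n^{-1/2}\sum_{i=1}^nR_i+o_P(1). \tag{8}
$$

Both proofs use the same bound on the noise. Identify each $\mu_\theta$ with its values at the observations, and write $\|v\|_m^2=\sum_{i\le m}v_i^2$. For a given $\phi$, the vectors $\mu_{\zeta,\phi}$ and $\mu_{\zeta,\phi_0}$, $\zeta\in\mathbb R^{2d}$, restricted to the first $m$ observations, span a subspace of $\mathbb R^m$ of dimension at most $4d$. Let $\Pi_{m,\phi}$ be the orthogonal projection onto it, and put
$$
\xi_m=\max_\phi\|\Pi_{m,\phi}(\epsilon_1,\dots,\epsilon_m)'\|.
$$
The next lemma is proved in Appendix A.

**Lemma 4.3.**

1. *If $\|Y-\mu_{\zeta,\phi}\|_m\le\|Y-\mu_{\zeta^*,\phi_0}\|_m$, then*
$$
\|\mu_{\zeta,\phi}-\mu_0\|_m\le\|\mu_{\zeta^*,\phi_0}-\mu_0\|_m+2\xi_m.
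$$
2. *For every $\eta>0$,*
$$
\lim_{m_0\to\infty}\sup_nP\{\xi_m>\eta\sqrt m\text{ for some }m\in[m_0,n]\}=0.
$$

Both proofs also use the same source of signal. Taking $h=|\omega_0'x-\gamma_0|$ in (2) shows that, under $G$, $X$ lies on the true plane. By C3, its support under $G$ contains $p$ affinely independent points $q_1,\dots,q_p$. Let $\psi_{l,r}(x)=(1-\|x-q_l\|/r)_+$. By C5,
$$
\int\psi_{l,r}(x)(\Delta'z)^2\,dG>0\qquad\text{for all }l\le p\text{ and }r>0. \tag{9}
$$

*Proof of Theorem 4.1.* By (3) and Lemma 4.3 with $m=n$ and $\zeta^*=\zeta_0$,
$$
\mathbb P_n(\mu_{\tilde\theta_n}-\mu_0)^2=o_P(1). \tag{10}
$$

Let $B$ be the open ball of radius $r$ about $q_l$, and write $1_B=1\{X\in B\}$. No vector $\alpha$ satisfies $1_B\mu_0=1_B\alpha'Z$ almost surely. Otherwise, apply (2) to $\psi_{l,r}(x)\{(\beta_0-\alpha)'z\}^2$ on the negative side and to $\psi_{l,r}(x)\{(\delta_0-\alpha)'z\}^2$ on the positive side. Both functions would have $G$-integral zero, contradicting (9). Since finite-dimensional subspaces of $L^2(P)$ are closed,
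$$
\kappa=\inf_\alpha E[1_B(\mu_0-\alpha'Z)^2]>0.
$$

Consider the span in $L^2(P)$ of $1_B\mu_0$ and the coordinates of $1_BZ$. Apply the law of large numbers to the Gram matrix of an orthonormal basis of this span. With high probability, $\mathbb P_nh^2\ge Eh^2/2$ for all $h$ in the span, and so
$$
\inf_\alpha\mathbb P_n[1_B(\mu_0-\alpha'Z)^2]\ge\kappa/2.
$$
If a plane in $\Phi_n$ missed $B$, the fitted values in $B$ would be a single linear function of $Z$. In view of (10), with high probability every plane in $\Phi_n$ therefore passes within $r$ of each $q_l$.

Only $\phi_0$ and $-\phi_0$ pass through all the $q_l$. As $r$ is arbitrary, compactness gives $\sup_{\phi\in\Phi_n}\min_\pm\|\phi\pm\phi_0\|=o_P(1)$. Take $s>0$ with $P(|U|>s)>1/2$. A plane close to $-\phi_0$ mislabels every observation with $|U_i|>s$, which our convention excludes with high probability. This proves the first assertion.

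It follows from (4) that, with high probability,
$$
(\tilde\beta_n-\beta_0)'\,\mathbb P_n[ZZ'1\{U\le-s\}]\,(\tilde\beta_n-\beta_0)\le\mathbb P_n(\mu_{\tilde\theta_n}-\mu_0)^2.
$$
For small $s$ the matrix has a positive definite limit, so $\tilde\beta_n\to\beta_0$ in probability. The same argument applies to $\tilde\delta_n$. ∎

*Proof of Theorem 4.2.* Write $\ell_g(x)=a'\bar\omega_0'x-b$. By affine independence, $|g|_*=\max_l|\ell_g(q_l)|$ is a norm on $\mathbb R^p$. Hence there are constants $r,A>0$ such that, for all $g\ne0$,
$$
|\ell_g(x)-\ell_g(q_l)|<\tfrac12|g|_*\ \text{ if }\|x-q_l\|<r,\qquad |\ell_g(x)|\le\tfrac14A|g|_*\ \text{ if }\|x\|\le k_1.
$$
Define the $2p+1$ sums
$$
N(t)=\sum_i1\{n|U_i|\le At\},\qquad N_l^\pm(t)=\sum_i\psi_{l,r}(X_i)(\Delta'Z_i)^2\,1\{0<\pm nU_i\le t\}.
$$
If $2t\le|g|_*<4t$, then
$$
S_n(g)\subset\{1,\dots,N(t)\},\qquad \sum_{i\in S_n(g)}(\Delta'Z_i)^2\ge\min_{l,\pm}N_l^\pm(t). \tag{11}
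$$
The inclusion holds because a mislabeled observation has $n|U_i|\le|\ell_g(X_i)|$. For the inequality, choose $l$ with $|\ell_g(q_l)|=|g|_*$. Throughout the ball of radius $r$ about $q_l$, either $\ell_g>t$ or $\ell_g<-t$. Accordingly, every observation contributing to $N_l^-(t)$, or every one contributing to $N_l^+(t)$, is mislabeled.

Each sum has bounded nonnegative terms that are i.i.d. before renumbering. By (2) and (9), there are $c,C,s_0>0$ such that, for $0<t\le ns_0$, each sum has mean in $[2ct,Ct/2]$ and variance at most $Ct$. By Chebyshev's inequality, it lies outside $[ct,Ct]$ with probability at most $C/(c^2t)$. These bounds are summable over powers of two.

Fix $\eta>0$ with $16\eta^2C<c$, and let $t_0$ be a power of two. By the last paragraph, Lemma 4.3, Theorem 4.1 and (3), the following hold together with probability arbitrarily close to one when $t_0$ and then $n$ are large:

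- all $2p+1$ sums lie in $[ct,Ct]$ for every power of two $t\in[t_0,ns_0]$;
- $\xi_m\le\eta\sqrt m$ for all $m\in[ct_0,n]$;
- $k_2\|\tilde\zeta_n-\zeta_0\|\le\eta$ and $\phi_0\in K_{2n}$;
- $\Phi_n=\phi_n(\Gamma_n)$ and $\sup_{g\in\Gamma_n}|g|_*\le ns_0$.

On this event, suppose that some $g\in\Gamma_n$ has $|g|_*\ge2t_0$. Choose the power of two $t$ with $2t\le|g|_*<4t$, and let $m=N(t)$. The fits $(\tilde\zeta_n,\phi_n(g))$ and $(\tilde\zeta_n,\phi_0)$ agree beyond index $m$, and the first is optimal. Lemma 4.3 with $\zeta=\zeta^*=\tilde\zeta_n$ gives
$$
\|\mu_{\tilde\zeta_n,\phi_n(g)}-\mu_0\|_m\le3\eta\sqrt m.
$$
Replacing $\tilde\zeta_n$ by $\zeta_0$ changes the left side by at most $\eta\sqrt m$. By (11),
$$
ct\le\sum_{i\in S_n(g)}(\Delta'Z_i)^2=\|\mu_{\zeta_0,\phi_n(g)}-\mu_0\|_m^2\le16\eta^2Ct,
$$
contrary to the choice of $\eta$. Thus $T_n=O_P(1)$.

In particular, the mislabeled observations are among the first $O_P(1)$. The normal equations for $\tilde\beta_n$ therefore read
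$$
\Big\{\sum_{U_i\le0}Z_iZ_i'+O_P(1)\Big\}(\tilde\beta_n-\beta_0)=\sum_{U_i\le0}Z_i\epsilon_i+O_P(1).
$$
Together with their counterpart for $\tilde\delta_n$, they give (8). ∎

## 5. Weak convergence

Let $u_1,u_2,\dots$ be the points of a Poisson process of rate $f_0$ on $\mathbb R$, listed by increasing absolute value. Attach i.i.d. marks $(x_i,z_i,\varepsilon_i)$, independent of the points. Here $(x_i,z_i)$ is distributed as $(\bar X,Z)$ under $G$, and $\varepsilon_i$ is an independent copy of $\epsilon$. For $g=(a,b)$, define
$$
\begin{aligned}
e_i&=(\Delta'z_i)^2-2\operatorname{sgn}(u_i)\,\varepsilon_i\,\Delta'z_i,&\qquad \lambda_i(g)&=u_i+a'x_i-b,\\
S(g)&=\{i:\operatorname{sgn}\lambda_i(g)\ne\operatorname{sgn}u_i\},& Q(g)&=\sum_{i\in S(g)}e_i.
\end{aligned}\tag{12}
$$
Separating the negative points from the positive ones shows that $Q$ is the process $Q_{02}$ of Kang et al., with $(a,b)=(g_1,g_2)$. Let $W_1\sim N(0,\sigma^2J_-^{-1})$ and $W_2\sim N(0,\sigma^2J_+^{-1})$ be independent of each other and of the marked process.

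**Theorem 5.1.** *Almost surely, $Q$ attains its minimum, and its set of minimizers $\Gamma$ is bounded with nonempty interior. The labels $v_i=\operatorname{sgn}\lambda_i(g)$ are the same for all $g\in\Gamma$.*

Put
$$
L(a)=\max_{v_i=-1}(u_i+a'x_i),\qquad H(a)=\min_{v_i=1}(u_i+a'x_i),\qquad w=(H-L)_+,
$$
so that $\Gamma=\{(a,b):L(a)\le b<H(a)\}$. The main results follow.

**Theorem 5.2** (mean-midpoint). *Assume C1–C5. Let*
$$
\hat a=\frac{\int a\,w(a)\,da}{\int w(a)\,da},\qquad \hat b=\frac{L(\hat a)+H(\hat a)}2.
$$
*Then*
$$
\big(\sqrt n(\tilde\beta_n-\beta_0),\ \sqrt n(\tilde\delta_n-\delta_0),\ n(\hat\omega_n-\omega_0),\ n(\hat\gamma_n-\gamma_0)\big)\leadsto(W_1,\ W_2,\ \bar\omega_0\hat a,\ \hat b),
$$
*where $W_1$, $W_2$ and $(\hat a,\hat b)$ are mutually independent.*

**Theorem 5.3** (mode-midpoint). *Assume C1–C5 and C3′. Then $w$ almost surely has a unique maximizer $\check a$. With $\check b=\{L(\check a)+H(\check a)\}/2$,*
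$$
\big(\sqrt n(\tilde\beta_n-\beta_0),\ \sqrt n(\tilde\delta_n-\delta_0),\ n(\check\omega_n-\omega_0),\ n(\check\gamma_n-\gamma_0)\big)\leadsto(W_1,\ W_2,\ \bar\omega_0\check a,\ \check b),
$$
*where $W_1$, $W_2$ and $(\check a,\check b)$ are mutually independent. The convergence also holds without C3′ whenever the maximizer is almost surely unique.*

These are the limits of Kang et al., although their definition of $L$ and $H$ omits some points, all with $|u_i|>(k_1+1)\sup_\Gamma(\|a\|\vee|b|)$. The omitted constraints are slack on a neighborhood of the closure of $\Gamma$, so by convexity the others still cut out $\Gamma$. This set determines $w$. It also determines $L$ and $H$ on the open convex set $\{w>0\}$, which contains $\hat a$ and $\check a$.

### 5.1. Preliminary results

The sample problem has the same form as (12). For $i\le n$, set
$$
u_{ni}=nU_i,\qquad x_{ni}=\bar X_i,\qquad e_{ni}=\operatorname{sgn}(U_i)\big\{(Y_i-\tilde\beta_n'Z_i)^2-(Y_i-\tilde\delta_n'Z_i)^2\big\}.
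$$
Then
$$
Q_n(g):=\sum_{i\in S_n(g)}e_{ni}=n\big\{M_n(\tilde\zeta_n,\phi_n(g))-M_n(\tilde\zeta_n,\phi_0)\big\}.
$$
By (3) and Theorem 4.1, with high probability
$$
Q_n(g_n)\le Q_n(g)\qquad\text{whenever }\|g\|\le\sqrt n. \tag{13}
$$

Define $L_n$, $H_n$ and $w_n$ like $L$, $H$ and $w$, using $(u_{ni},x_{ni})$ and the labels at $g_n$. If $\omega_n(a)$ denotes the direction of $\phi_n(a,b)$, then
$$
\omega_n(a)'X_i=\frac{\gamma_0+(u_{ni}+a'x_{ni})/n}{\rho_n(a)}.
$$
On the event $\Phi_n=\phi_n(\Gamma_n)$, the weight $C_R^n(\omega)_+$ thus equals $w_n(a)/\{n\rho_n(a)\}$ at $\omega=\omega_n(a)$, and it vanishes outside the chart. Under central projection, $d\nu$ is a constant multiple of $\rho_n(a)^{-p}\,da$. Substituting in (5), we find that the two midpoints are exactly $\phi_n(\hat a_n,\hat b_n)$ and $\phi_n(\check a_n,\check b_n)$, where
$$
\hat a_n=\frac{\int a\,w_n\,\rho_n^{-p-2}\,da}{\int w_n\,\rho_n^{-p-2}\,da},\qquad \check a_n=\arg\max\frac{w_n}{\rho_n}, \tag{14}
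$$
and $\hat b_n,\check b_n$ are the values of $(L_n+H_n)/2$ at these points.

We need three lemmas. The first two are proved in Appendix B. The third is deterministic and is proved in Section 5.3.

**Lemma 5.4.** *For every $k$,*
$$
\big((u_{ni},x_{ni},e_{ni})_{i\le k},\ \sqrt n(\tilde\zeta_n-\zeta_0)\big)\leadsto\big((u_i,x_i,e_i)_{i\le k},\ (W_1,W_2)\big).
$$

**Lemma 5.5.** *Almost surely:*

- **G1.** *$0<|u_1|<|u_2|<\cdots\to\infty$, both signs occur infinitely often, and $\|x_i\|\le k_1$ for all $i$.*
- **G2.** *For every $g$, the vectors $(x_i,-1)$ with $\lambda_i(g)=0$ are linearly independent.*
- **G3.** *Distinct finite sets of indices give distinct sums of the $e_i$.*

**Lemma 5.6.** *Let $(u_{ni},x_{ni},e_{ni})_{i\le n}$ be nonrandom arrays with $|u_{ni}|$ increasing in $i$ and $\|x_{ni}\|\le k_1$. Suppose that they converge, for each $i$, to the terms of a sequence satisfying G1–G3. Suppose also that, for all large $n$, the points $g_n$ satisfy (13) and their cells $\Gamma_n$ lie in a fixed ball. Then the conclusions of Theorem 5.1 hold, and $L_n\to L$ and $H_n\to H$ uniformly on bounded sets. The same is true if $n$ runs through a subsequence.*

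### 5.2. Proof of Theorems 5.1–5.3

Pad the sample arrays with zeros, so that Lemma 5.4 gives weak convergence in a countable product of lines. By Theorem 4.2, $(g_n,T_n)$ is asymptotically tight. By Prohorov's theorem, any subsequence has a further subsequence along which the array, $\sqrt n(\tilde\zeta_n-\zeta_0)$, $g_n$ and $T_n$ converge jointly in law. Thin it so that the probabilities that (13) fails are summable.

By Skorokhod's representation theorem, we may take this convergence to be almost sure. Note that $T_n$, the event (13) and the quantities (14) are functions of the array and $g_n$. Almost surely, $T_n$ has a finite limit, and (13) holds eventually by the Borel–Cantelli lemma. In view of Lemma 5.5, Lemma 5.6 applies to almost every path. This proves Theorem 5.1, which concerns only the law of the limiting array.

On such a path, $w$ and the $w_n$ eventually vanish outside a fixed ball. On that ball, $w_n\to w$ and $\rho_n\to1$ uniformly. Since $\int w=\operatorname{vol}(\Gamma)>0$, (14) gives $\hat a_n\to\hat a$, and then $\hat b_n\to\hat b$. Every limit point of $\check a_n$ maximizes the continuous function $w$. If the maximizer is unique, it follows that $\check a_n\to\check a$ and $\check b_n\to\check b$.

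By (7), the joint limits in Theorems 5.2 and 5.3 hold along the chosen subsequence. Their laws do not depend on the subsequence, so they hold along the whole sequence.

It remains to prove that C3′ makes the maximizer unique. We may assume $p\ge2$. Almost surely any $p$ of the $x_i$ are affinely independent, because the affine hull of at most $p-1$ points lies in a hyperplane of $\mathbb R^{p-1}$.

Suppose that $a-y$ and $a+y$ both maximize $w$, with $y\ne0$. The concave functions $H$ and $-L$ then have a constant sum on the segment between these points. Hence $H$ and $L$ are affine there, with a common slope.

Let $I$ be the finite set of indices attaining the maximum in $L(a)$ or the minimum in $H(a)$. For $i\in I$, the $i$th affine function touches $L$ or $H$ from one side at $a$, so $y'x_i$ equals the common slope. Thus the points $x_i$, $i\in I$, lie in a hyperplane. There are therefore at most $p-1$ of them, and they are affinely independent.

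Consequently, some $y_1$ and $c$ satisfy $y_1'x_i+c=v_i$ for all $i\in I$. For small $s>0$, moving from $a$ to $a+sy_1$ changes $H$ by $s(1-c)$ and $L$ by $s(-1-c)$. This increases $w$ by $2s$, a contradiction. ∎

### 5.3. Stability of the minimizing cell: proof of Lemma 5.6

Given $K$, choose $m$ with $|u_m|>K$. For large $n$, monotonicity gives $|u_{ni}|>K$ for all $i\in[m,n]$. So, as $g$ ranges over a bounded set, all the sets $S(g)$ and, for large $n$, all the sets $S_n(g)$ lie in one finite set of indices.

Call $g$ *regular* if no $\lambda_i(g)$ vanishes. We use two facts.

(a) If $g$ is regular, then $S_n(g)=S(g)$ for large $n$, and hence $Q_n(g)\to Q(g)$.

(b) Arbitrarily close to any $g$ there is a regular point at which the $\lambda_i$ that vanish at $g$ have any prescribed signs, while the others keep their signs. This follows from G2, since $|\lambda_i(g)|\to\infty$ and the $x_i$ are bounded. Prescribing negative signs shows that each $g$ is a limit of regular points with the same set $S(g)$.

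The $g_n$ are bounded, so $S_n(g_n)$ takes only finitely many values. Let $S^*$ be a value taken infinitely often. Pass to a subsequence along which $S_n(g_n)=S^*$ and $g_n$ converges, say to $g_\infty$. The sets $S^*$ and $S(g_\infty)$ can differ only at indices with $\lambda_i(g_\infty)=0$. By (b), there is a regular $g^*$ with $S(g^*)=S^*$. For every regular $g$, (13) and (a) give
$$
Q(g^*)=\lim Q_n(g_n)\le\lim Q_n(g)=Q(g).
$$

By (b), every value of $Q$ is taken at a regular point, so $g^*$ is a global minimizer. By G3, $\Gamma=\{g:S(g)=S^*\}$. This identifies $S^*$ uniquely, so $S_n(g_n)=S^*$ for all large $n$ in the original sequence.

The regular point $g^*$ is interior to $\Gamma$. By (a), each regular point of $\Gamma$ lies in $\Gamma_n$ for large $n$. By (b), these points are dense in $\Gamma$. Hence $\Gamma$ is bounded.

Finally, restrict $a$ to a bounded set and fix $j$ with $v_j=-1$. For large $n$, an index outside $S^*$ has label $-1$ only if $u_{ni}<0$. By the first paragraph, the terms of $L_n$ beyond some fixed index then lie below the $j$th term, and the same holds for $L$. So $L_n$ and $L$ are eventually maxima over the same finite set of indices, and $L_n\to L$ uniformly. The argument for $H_n$ is symmetric. ∎

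## 6. Discussion

The proof uses the eigenvalue constraint only through (3). Theorems 5.2 and 5.3 therefore also hold for unconstrained least squares, whose two groups are nonempty with high probability by Theorem 4.1. The tuning constant $c_3$ is not needed for the limit theory.

Kang et al. also prove almost sure consistency and the validity of a parametric bootstrap. Neither is needed for the limit theorems, and we have not treated them.

## Appendix A. Proofs for Section 4

We use two classical results.

- *Cover (1965).* Affine hyperplanes induce at most $2\sum_{k=0}^p\binom{m-1}k\le2m^p$ labelings of $m$ points in $\mathbb R^p$.
- *Hoeffding (1963).* If the $\chi_i$ are independent, centered and bounded in absolute value by $D$, and $\sum c_i^2=1$, then $P(|\sum c_i\chi_i|>x)\le2e^{-x^2/(2D^2)}$ for $x>0$.

*Proof of Lemma 4.3.* For part 1, let $v=\mu_{\zeta,\phi}-\mu_0$ and $v^*=\mu_{\zeta^*,\phi_0}-\mu_0$. Both lie in the range of $\Pi=\Pi_{m,\phi}$. The hypothesis says that $\|\epsilon-v\|_m\le\|\epsilon-v^*\|_m$. By Pythagoras, $\|\Pi\epsilon-v\|_m\le\|\Pi\epsilon-v^*\|_m$. The triangle inequality gives the claim.

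For part 2, write $\epsilon_i=\epsilon_i^{(1)}+\epsilon_i^{(2)}$, where $\epsilon_i^{(1)}$ is a centered truncation of $\epsilon_i$, bounded by some $D$, and $E(\epsilon_i^{(2)})^2<\eta^2/4$. By the strong law, the probability that $\|\epsilon^{(2)}\|_m>\eta\sqrt m/2$ for some $m\in[m_0,n]$ tends to zero as $m_0\to\infty$, uniformly in $n$. Projection does not increase this norm.

Given the covariates, Cover's bound leaves at most $2m^p$ projections $\Pi_{m,\phi}$. Fix an orthonormal basis for the range of each. If some projection of $\epsilon^{(1)}$ is longer than $\eta\sqrt m/2$, one of its at most $4d$ coordinates exceeds $\eta\sqrt{m/(16d)}$ in absolute value. By Hoeffding's inequality, this has probability at most
$$
16d\,m^p\exp\{-\eta^2m/(32dD^2)\},
$$
which does not depend on $n$ and is summable in $m$. ∎

## Appendix B. Proofs for Section 5

The $|u_i|$ are Poisson arrivals of rate $2f_0$ and carry independent fair signs. Hence $(u_1,\dots,u_k)$ has density $f_0^ke^{-2f_0|t_k|}$ on $D_k=\{t\in\mathbb R^k:|t_1|<\dots<|t_k|\}$.

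*Proof of Lemma 5.4.* The vector $R$ is centered, with covariance $\Sigma=\sigma^2\operatorname{diag}(J_-^{-1},J_+^{-1})$. Fix $\tau\in\mathbb R^{2d}$. For each $s>0$,
$$
\chi_n(s):=E\big[e^{\mathrm i\tau'R/\sqrt n}\,1\{n|U|>s\}\big]=1-\frac{\tau'\Sigma\tau/2+2f_0s+o(1)}n.
$$
Indeed, $Ee^{\mathrm i\tau'R/\sqrt n}=1-\tau'\Sigma\tau/(2n)+o(1/n)$. The event $\{n|U|\le s\}$ has probability $2f_0s/n+o(1/n)$. Replacing the exponential by 1 on this event costs $O(n^{-3/2})$, because $Z$ is bounded and $\epsilon$ is independent of $U$.

Let $h$ be a continuous, compactly supported function of $\Xi_n=(nU_j,\bar X_j,Z_j,\epsilon_j)_{j\le k}$. Let $h_n(t)$ be the expectation of $h$ evaluated at $k$ independent observations conditioned on $nU_j=t_j$. Choosing which $k$ observations are nearest to the plane gives, for large $n$,
$$
E\Big[h(\Xi_n)\,e^{\mathrm i\tau'\sum_{j>k}R_j/\sqrt n}\Big]=\frac{n!}{(n-k)!\,n^k}\int_{D_k}h_n(t)\,\chi_n(|t_k|)^{n-k}\prod_{j\le k}f(t_j/n)\,dt.
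$$
By C3, $h_n(t)\to h_\infty(t):=Eh\big((t_j,x_j,z_j,\varepsilon_j)_{j\le k}\big)$ for almost every $t$. The integrands are uniformly bounded and vanish outside a fixed compact set. The right side therefore tends to
$$
e^{-\tau'\Sigma\tau/2}\int_{D_k}h_\infty(t)\,f_0^ke^{-2f_0|t_k|}\,dt=e^{-\tau'\Sigma\tau/2}\,Eh\big((u_j,x_j,z_j,\varepsilon_j)_{j\le k}\big).
$$

The case $\tau=0$ shows that $\Xi_n$ is tight, so the convergence extends to all bounded continuous $h$. By Lévy's continuity theorem, $\Xi_n$ and $n^{-1/2}\sum_{j>k}R_j$ converge jointly to independent limits. By (8), the second of these differs from $\sqrt n(\tilde\zeta_n-\zeta_0)$ by $o_P(1)$.

Finally, $e_{nj}$ is a function of $(nU_j,Z_j,\epsilon_j,\tilde\zeta_n)$. This function is continuous where its first argument is nonzero, and at $\zeta_0$ it reduces to the formula for $e_j$. The continuous mapping theorem completes the proof. ∎

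*Proof of Lemma 5.5.* G1 is immediate.

For G2, condition on the $x_i$. For each finite set $I$ whose vectors are dependent, fix a nontrivial relation $\sum_{i\in I}c_i(x_i,-1)=0$. A common zero of the $\lambda_i$, $i\in I$, would force $\sum_{i\in I}c_iu_i=0$. This has probability zero, since $(u_1,\dots,u_k)$ has a density for every $k$. There are only countably many sets $I$.

For G3, the difference of the sums over two distinct finite sets contains some $\varepsilon_i$ with coefficient $\pm2\Delta'z_i$, which is almost surely nonzero by C5. As $\varepsilon_i$ is atomless and independent of all the other variables, the difference is almost surely nonzero. Again there are only countably many cases. ∎
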